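\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}

\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\RM}{RM}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the correspondence between Reed-Muller subcodes and sum-free functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{center}
\subsection*{Abstract}
\end{center}
Let $2\le k\le n-2$ and $1\le m\le n$. Heering, Kaspers and Taranchuk proved that non-degenerate $k$th-order sum-free functions $\F_2^n\to\F_2^m$ correspond to linear subcodes of $\RM(n-k,n)$ with codimension $m$ and minimum distance $3\cdot2^{k-1}$. Their proof uses the Kasami-Tokura classification of low weight codewords and bounds on the chromatic numbers of generalized Grassmann graphs. We prove the full theorem without either. The minimum distance is determined by two counts of one paragraph each, and no result beyond linear algebra is assumed.

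\medskip
\noindent\textbf{Keywords:} Reed-Muller code, subcode, sum-free function, second weight\\
\textbf{MSC (2020):} 94B05, 94D10

\section{Introduction}

The Reed-Muller code $\RM(r,n)$ consists of the Boolean functions on $\F_2^n$ of degree at most $r$, viewed as words of length $2^n$. Put $k=n-r$. The lightest non-zero words of this code have weight $2^k$, and their supports are the affine subspaces of dimension $k$; see \cite[Chapter~13]{MS}. To raise the minimum distance by passing to a subcode, one must therefore impose parity checks which every such subspace fails.

Such checks are provided by the $k$th-order sum-free functions of Carlet \cite{Carlet}, whose sum over every $k$-dimensional affine subspace is non-zero. For any function $F\colon\F_2^n\to\F_2^m$, let
\[
\C_F=\Bigl\{f\in\RM(r,n) : \sum_{x\in\F_2^n}f(x)F(x)=0\Bigr\}.
\]
For $k=2$ and $m=n$, the sum-free functions are the almost perfect non-linear functions, whose codes were studied by Carlet, Charpin and Zinoviev \cite{CCZ}. The general case is the main theorem of Heering, Kaspers and Taranchuk \cite[Theorem~1.1]{HKT}. We state it with their construction made explicit; non-degeneracy is recalled in Definition~\ref{D:sumfree}.

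\begin{thm}[\cite{HKT}]\label{T:main}
Let $2\le r\le n-2$ and $1\le m\le n$, and put $k=n-r$.
\begin{enumerate}
\item[(i)] Every linear subcode of $\RM(r,n)$ with codimension $m$ and minimum distance $3\cdot2^{k-1}$ equals $\C_F$ for a non-degenerate $k$th-order sum-free function $F\colon\F_2^n\to\F_2^m$.
\item[(ii)] If $F\colon\F_2^n\to\F_2^m$ is non-degenerate and $k$th-order sum-free, then $\C_F$ has codimension $m$ in $\RM(r,n)$ and minimum distance exactly $3\cdot2^{k-1}$.
\end{enumerate}
\end{thm}

The difficulty lies in the two bounds on the distance in (ii). In \cite{HKT}, the lower bound is read off from the classification by Kasami and Tokura \cite{KT} of all codewords of weight below $2^{k+1}$. The upper bound is obtained by coloring a generalized Grassmann graph and applying a chromatic number bound from \cite{DPST}, followed by estimates of Gaussian coefficients and a separate argument for $r=n-2$. Hou and Zhao \cite[Theorems~4.5 and~4.6]{HZ} independently characterized sum-freedom for $m=n$ by the lower bound on the distance, and extended this to all finite fields. Their binary proof also quotes \cite{KT}, and it gives neither the exact distance nor the exact codimension.

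In this note, each bound is proved by one direct count. For the lower bound, we take a largest affine subspace which avoids the support of a codeword but lies in the affine hull of that support. It has at least three other translates in the hull, and the support meets each of them in many points. This replaces the classification. For the upper bound, we observe that more than $2^n$ subspaces of dimension $k$ meet a fixed one in a hyperplane. This replaces the chromatic number bound and covers all $r$ at once.

Both counts have antecedents. The gap in the weights is classical \cite{BS,KT}. Hyperplanes avoiding the support of a light codeword were used by Delsarte, Goethals and MacWilliams \cite{DGM}; see also \cite{Leducq}. Counting around a largest avoiding subspace is an argument found, in projective form, in Carvalho and Neumann \cite[Section~2]{CN}, who combine it with the known second weight of the affine code. We run it inside the affine hull, where it yields the gap and the minimum weight words together. The idea of finding two $k$-dimensional subspaces with the same sum is from \cite{HKT}, as is the linear algebra in Lemma~\ref{L:kernel}. Our change is to look for these subspaces in a single ball of the Grassmann graph, as in the sphere-packing bound for subspace codes \cite{KK}.

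Section~\ref{S:prelim} fixes notation and proves the two textbook facts that we need. Section~\ref{S:proof} contains the proof of Theorem~\ref{T:main}, and Section~\ref{S:open} discusses the hypothesis $m\le n$.

\section{Preliminaries}\label{S:prelim}

Throughout, $2\le r\le n-2$ and $k=n-r$, so that $r,k\ge2$. Subcodes are linear, and $d(\C)$ is the minimum distance of $\C$.

\subsection{$k$th-order sum-free functions}

A \emph{$j$-space} is a $j$-dimensional linear subspace of $\F_2^n$, and a \emph{$j$-flat} is a translate of one. An \emph{$(n,m)$-function} is a map $\F_2^n\to\F_2^m$. Each Boolean function $f\colon\F_2^n\to\F_2$ is uniquely a sum of monomials $x_I=\prod_{i\in I}x_i$ with $I\subseteq\{1,\dots,n\}$. Its \emph{degree} $\deg f$ is the largest $|I|$ that occurs, with $\deg0=-\infty$.

\begin{defn}\label{D:sumfree}
An $(n,m)$-function $F$ is \emph{$k$th-order sum-free} if $\sum_{x\in A}F(x)\ne0$ for each $k$-flat $A$. It is \emph{non-degenerate} if $\deg(v\cdot F)\ge k$ for each non-zero $v\in\F_2^m$.
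\end{defn}

\subsection{Reed-Muller codes}

The \emph{support} of a Boolean function $f$ is $f^{-1}(1)$, and its size is the \emph{weight} $\wt(f)$. We write $\one_S$ for the function with support $S$, and $\langle f,g\rangle=\sum_x f(x)g(x)\in\F_2$. A flat of codimension $j$ in a flat $A$ has the form
\[
\{x\in A:\ell_1(x)=\dots=\ell_j(x)=1\}
\]
for Boolean functions $\ell_1,\dots,\ell_j$ of degree one. In particular, the indicator function of a $k$-flat is a product of $r$ such functions, and so belongs to $\RM(r,n)$.

The next lemma is standard \cite[Chapter~13]{MS}. We prove it so that nothing has to be quoted.

\begin{lem}\label{L:basic}
Let $g$ be a Boolean function on $\F_2^n$.
\begin{enumerate}
\item[(a)] If $g\ne0$, then $\wt(g)\ge2^{n-\deg g}$.
\item[(b)] We have $\langle f,g\rangle=0$ for all $f\in\RM(r,n)$ if and only if $\deg g<k$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We use induction on the weight. If the support is one point $a$, then $g=\prod_i(x_i+a_i+1)$ has degree $n$. Otherwise some $x_i$ takes both values on the support. Then $x_ig$ and $(x_i+1)g$ are non-zero, have degree at most $\deg g+1$, and their weights add up to $\wt(g)$. By induction, each has weight at least $2^{n-\deg g-1}$.

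(b) The product $x_Jx_I$ has weight $2^{n-|I\cup J|}$, so $\langle x_J,x_I\rangle=1$ exactly when $I\cup J=\{1,\dots,n\}$. This cannot happen if $|J|\le r$ and $|I|<k$. If $\deg g\ge k$, take a monomial $x_I$ of largest degree in $g$ and let $J$ be the complement of $I$. Then $|J|\le r$ and $\langle x_J,g\rangle=1$.
\end{proof}

\section{The correspondence between subcodes and sum-free functions}\label{S:proof}

We must show that, for $m\le n$, the subcodes of codimension $m$ and distance $3\cdot2^{k-1}$ are exactly the codes $\C_F$ of non-degenerate $k$th-order sum-free $(n,m)$-functions. We treat the codimension first, then the upper and lower bounds on the distance.

\begin{lem}\label{L:kernel}
Every subcode of $\RM(r,n)$ of codimension $m$ is $\C_F$ for some $(n,m)$-function $F$. For any $(n,m)$-function $F$, the code $\C_F$ has codimension $m$ if and only if $F$ is non-degenerate.
\end{lem}

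\begin{proof}
A subcode of codimension $m$ is the kernel of a linear map $L\colon\RM(r,n)\to\F_2^m$. Extend $L$ linearly to all Boolean functions and put $F(x)=L(\one_{\{x\}})$. Then $L(f)=\sum_xf(x)F(x)$, so the subcode is $\C_F$.

For any $F$, the code $\C_F$ has codimension $m$ exactly when the map $f\mapsto\sum_xf(x)F(x)$ from $\RM(r,n)$ to $\F_2^m$ is onto. It fails to be onto exactly when some $v\ne0$ is orthogonal to its image, that is, when $\langle f,v\cdot F\rangle=0$ for all $f\in\RM(r,n)$. By Lemma~\ref{L:basic}(b), this says that $\deg(v\cdot F)<k$.
\end{proof}

\begin{prop}\label{P:upper}
Every subcode $\C\subseteq\RM(r,n)$ of codimension at most $n$ contains a non-zero word of weight at most $3\cdot2^{k-1}$.
\end{prop}

\begin{proof}
Fix a $k$-space $U$, and consider the $k$-spaces $W$ with $\dim(W\cap U)=k-1$. Such a $W$ is spanned by one of the $2^k-1$ hyperplanes of $U$ and one of the $2^n-2^k$ vectors outside $U$, and each $W$ arises from exactly $2^{k-1}$ of these pairs. As $k,r\ge2$, the number of spaces $W$ is
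\[
\frac{(2^k-1)(2^n-2^k)}{2^{k-1}}=2^{n+1}(1-2^{-k})(1-2^{-r})\ge\frac98\cdot2^n.
\]
Since $\C$ has at most $2^n$ cosets in $\RM(r,n)$, two of these spaces $W\ne W'$ satisfy $\one_W+\one_{W'}\in\C$. Two hyperplanes of $U$ share at least $2^{k-2}$ points, so
\[
0<\wt(\one_W+\one_{W'})=2\bigl(2^k-|W\cap W'|\bigr)\le2(2^k-2^{k-2})=3\cdot2^{k-1}.\qedhere
\]
\end{proof}

\begin{prop}\label{P:lower}
If $f\in\RM(r,n)$ is non-zero and its support is not a $k$-flat, then $\wt(f)\ge3\cdot2^{k-1}$.
\end{prop}

\begin{proof}
Let $S$ be the support of $f$, and let $A$ be the smallest flat containing $S$. If $S=A$, then $|S|$ is a power of $2$ other than $2^k$, so $|S|\ge2^{k+1}$ by Lemma~\ref{L:basic}(a).

Otherwise, choose a flat $E\subseteq A\setminus S$ of largest dimension, and let $c\ge1$ be its codimension in $A$. The flat $A$ is partitioned into $2^c$ translates of $E$. We have $c\ge2$, since for $c=1$ the set $S$ would lie in the one other translate, contradicting the minimality of $A$.

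Let $E'\ne E$ be any of these translates. As we work over $\F_2$, the union $E\cup E'$ is a flat of codimension $c-1$ in $A$. It meets $S$ by the maximality of $E$. Write it as $\{x\in A:\ell_1(x)=\dots=\ell_{c-1}(x)=1\}$ with $\deg\ell_i=1$. Then $f\ell_1\cdots\ell_{c-1}$ is non-zero, has degree at most $r+c-1$, and has support $S\cap(E\cup E')=S\cap E'$. Lemma~\ref{L:basic}(a) gives $|S\cap E'|\ge2^{k-c+1}$. Summing over $E'$, we obtain
\[
|S|\ge(2^c-1)\,2^{k-c+1}=2^{k+1}(1-2^{-c})\ge3\cdot2^{k-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By the definition of $\C_F$, the function $F$ is $k$th-order sum-free if and only if $\C_F$ contains no indicator function of a $k$-flat.

(i) By Lemma~\ref{L:kernel}, the subcode is $\C_F$ for a non-degenerate $(n,m)$-function $F$. It has no word of weight $2^k$, so $F$ is $k$th-order sum-free.

(ii) By Lemma~\ref{L:kernel}, the codimension of $\C_F$ is $m\le n$. Proposition~\ref{P:upper} gives $d(\C_F)\le3\cdot2^{k-1}$. No word of $\C_F$ has a $k$-flat as its support, so Proposition~\ref{P:lower} gives $d(\C_F)\ge3\cdot2^{k-1}$.
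\end{proof}

The explicit family of subcodes in \cite{HKT} also has a brief derivation. Here we identify $\F_2^n$ with $\F_{2^n}$ and quote two facts, neither of which was used above. First, $x^{2^k-1}$ is $k$th-order sum-free \cite[Proposition~1]{Carlet}. Second, a Boolean function written as $\sum_{e<2^n}a_ex^e$ has degree equal to the largest binary weight of an $e$ with $a_e\ne0$ \cite{CarletBook}.

\begin{cor}[\cite{HKT}]
For $F(x)=x^{2^k-1}$ on $\F_{2^n}$, the code $\C_F$ has codimension $n$ in $\RM(r,n)$ and minimum distance $3\cdot2^{k-1}$.
\end{cor}

\begin{proof}
Only non-degeneracy needs checking. The functions $v\cdot F$ with $v\ne0$ are the functions $\tr(aF(x))=\sum_{i=0}^{n-1}a^{2^i}x^{2^i(2^k-1)}$ with $a\ne0$. Reduced modulo $2^n-1$ and written in binary, the exponents are the $n$ cyclic shifts of $0^r1^k$. They are distinct and have weight $k$, so no term cancels and the degree is $k$.
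\end{proof}

\section{Open problems}\label{S:open}

The hypothesis $m\le n$ enters only through Proposition~\ref{P:upper}, and some bound on $m$ is needed there. Indeed, $\RM(r-1,n)$ has codimension $\binom nr$ in $\RM(r,n)$ and minimum distance $2^{k+1}$. We made the count as simple as possible and did not optimize it; the families of subspaces behind the bound in \cite{HKT} are larger than ours. We do not know the exact threshold.

\begin{problem}
Given $r$ and $n$, what is the least codimension of a linear subcode of $\RM(r,n)$ whose minimum distance exceeds $3\cdot2^{n-r-1}$?
\end{problem}

\end{document}
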